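\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathfrak D}
\newcommand{\Db}{\overline{\mathfrak D}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Rz}{R_{\mathbf z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
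\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Scat}{Scat}
\DeclareMathOperator{\Frac}{Frac}

\title[Generalized quantum cluster scattering diagrams]{A short proof of positivity and mutation for generalized quantum cluster scattering diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Ye recently attached scattering diagrams to generalized quantum cluster algebras. They proved positivity in the roots of the exchange polynomials, compatibility with mutation, the theta description of cluster monomials, and a polynomial separation formula. We give a shorter proof of these results. The positive cylindrical diagram is obtained in one step, as the tangent cone of the Davison--Mandel diagram at a generic central point. Mutation follows from a degree bound for the single group element that encodes the diagram. This bound uses neither positivity nor a classical limit. It holds for every choice of reciprocal exchange coefficients, and it also leads to the Laurent phenomenon.
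\end{abstract}

\maketitle

\section{Introduction}

The exchange relations of a cluster algebra \cite{FZ} are binomials. Chekhov and Shapiro \cite{CS} replaced them by polynomials of higher degree, and Bai, Chen, Ding, and Xu \cite{BCDX18,BCDX23} defined a quantization of such algebras, extending \cite{BZ}, and proved that it has the Laurent property. Fu, Peng, and Ye \cite{FPY} attached a rational $F$-element to each of its cluster variables. They showed that this element is a polynomial when the exchange coefficients are positive at $t=1$.

Gross, Hacking, Keel, and Kontsevich \cite{GHKK} showed that ordinary cluster monomials are theta functions of a scattering diagram. Davison and Mandel \cite{DM} proved the quantum version, together with a positivity theorem for quantum walls. Classical generalized cluster algebras were treated in \cite{CKM,Mou24,BLM}. Yang and Ye \cite{YY} then settled the case that is both generalized and quantum, and removed the positivity assumption of \cite{FPY} for normalized seeds. The purpose of this paper is to simplify their proof.

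\subsection*{Setting and main results}

Fix positive integers $r_1,\dots,r_n$. Let $\Rz$ be the polynomial ring over $\QQ[t^{\pm1}]$ in variables $z_{i,s}$, $0<s<r_i$, with the identifications $z_{i,s}=z_{i,r_i-s}$. Put $z_{i,0}=z_{i,r_i}=1$ and
\[
 P_i(Y)=\sum_{s=0}^{r_i}z_{i,s}Y^s=\prod_{j=1}^{r_i}(1+q_{ij}Y),
\]
where the $q_{ij}$ lie in a splitting field $K_{\mathbf z}$. As in \cite{YY}, a seed $S$ has an $m\times n$ exchange matrix with $\widetilde B^T\Lambda=[I_n\mid0]$. Its scattering diagram is denoted by $\D_S$. We prove the following results of \cite{YY}.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item \emph{Walls and mutation.} The central lift of the diagram has a positive cylindrical representative (Theorem~\ref{thm:cyl}). Over $K_{\mathbf z}$, its projection is a representative $\D_S^+$ of $\D_S$ made of factors $\E(-t^a\mathbf q^\alpha x^w)$ (Theorem~\ref{thm:pos}). At $t=1$ one recovers the classical generalized diagram, and no essential wall is lost (Theorem~\ref{thm:classical}). Moreover $T_k(\D_S^+)\sim\D_{\mu_k(S)}$ (Theorem~\ref{thm:mut} and Corollary~\ref{cor:mut}).

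\item \emph{Cluster monomials.} Every normalized cluster monomial is a theta function. In every cluster it is a Laurent polynomial over $\Rz$ whose coefficients lie in $\ZZ_{\ge0}[t^{\pm1},q_{ij}]$ (Theorem~\ref{thm:theta}). The reachable chambers form the generalized $g$-vector fan (Proposition~\ref{prop:fan}).

\item \emph{Separation and evaluation.} Each cluster variable equals $x^{g}F(\widehat Y)$, where $g$ is its extended $g$-vector and $F$ is a quantum polynomial over $\Rz$ with constant term $1$ (Theorem~\ref{thm:sep}). For arbitrary reciprocal $h_{i,s}\in\ZZ[t^{\pm1}]$, the evaluation $z_{i,s}\mapsto h_{i,s}$ gives the algebra of \cite{BCDX18} and sends $F$ to the $F$-element of \cite{FPY} (Corollary~\ref{cor:eval}).
\end{enumerate}

\subsection*{Method and relation to previous results}

We keep the central lift of \cite{YY}; for other uses of factorized exchange polynomials see \cite{Mou24,RW,AN}. We also keep their one deep input, the Davison--Mandel positivity theorem, which we do not reprove. Three steps are different.

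First, \cite[Section~4]{YY} builds positive cylinders order by order, using subdivisions and correction terms. We take the tangent cones of the given positive walls at one generic central point. These are already cylinders.

Second, the difficulty in mutation is to show that the transformed degrees lie in the new positive cone. In the classical case this is handled by \cite[Theorem~1.28]{GHKK}. In the quantum case, \cite[Appendix~A]{DM} and \cite[Section~7]{YY} use positivity to reduce it to the classical case. We prove it directly by a short induction (Lemma~\ref{lem:support}), after which mutation is an identity between two group elements. The description of a diagram by a group element is due to Kontsevich and Soibelman \cite{KS}. Mutating such an element by moving one dilogarithm across it is familiar from Donaldson--Thomas theory \cite{Keller}. The closest earlier work to Section~\ref{sec:mut} is Mou's treatment of quivers with potential \cite{Mou19}, which uses the same language.

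Third, \cite{YY} transfers the finiteness of theta functions from the classical theory. Here it holds because the support lies in translates of two cones, which bound it from opposite sides (Lemma~\ref{lem:step}).

Consequently the classical mutation, chamber, and theta theorems of \cite{CKM,Mou24} are no longer needed. The mutation and Laurent arguments work over any coefficient domain, so prescribed coefficients need no separate treatment. Proposition~\ref{prop:broken} and Lemma~\ref{lem:straight} adapt arguments of \cite[Section~3]{GHKK}, and the use of signed mutations in Proposition~\ref{prop:fan} follows \cite[Section~7]{Mou24}.

\smallskip
\paragraph{Organization.}
Section~\ref{sec:prelim} states the four theorems that we quote. Sections~\ref{sec:lift} and~\ref{sec:seed} prove positivity, and Section~\ref{sec:mut} proves mutation. Section~\ref{sec:alg} treats cluster monomials and chambers, and Section~\ref{sec:sep} treats separation and evaluation. Appendix~\ref{app} lists the dependencies.

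\section{Quantum scattering diagrams}\label{sec:prelim}

Let $M$ be a lattice with an integral skew form $\Lambda$, and let $v_1,\dots,v_n\in M$ be linearly independent with $\Lambda(v_i,-)\neq0$. Put
\[
 \Gamma=\sum_i\ZZ_{\ge0}v_i,\qquad \Gamma^+=\Gamma\setminus\{0\},\qquad
 \ord\Bigl(\sum_i a_iv_i\Bigr)=\sum_i a_i,
\]
and $w^\perp=\{\xi\in M_\RR:\Lambda(w,\xi)=0\}$. A point of $M_\RR$ is \emph{general} if it lies on at most one rational hyperplane through the origin.

\subsection{Quantum dilogarithms}

Let $R$ be a commutative domain containing $\QQ[t^{\pm1}]$. The quantum torus $\mathcal T=\bigoplus_{p\in M}Rx^p$ has product $x^px^{p'}=t^{\Lambda(p,p')}x^{p+p'}$ and skew field of fractions $\mathcal F$. An isometry of $(M,\Lambda)$ acts on both through the exponents. For $w\ne0$ and a series $P(Y)=\exp\sum_{\ell\ge1}c_\ell Y^\ell\in R[[Y]]$, put
\[
 \Phi_P(x^w)=\exp\sum_{\ell\ge1}\frac{c_\ell\,x^{\ell w}}{t^\ell-t^{-\ell}},
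 \qquad
 P^{[d]}(Y)=\prod_{j=1}^{d}P(t^{2j-1-d}Y)\quad(d\ge0).
\]
Let $\tau_w$ be the linear shift $x^p\mapsto x^{p+w}$. If $c=\Lambda(w,p)$, then $[x^{\ell w},x^p]=(t^{\ell c}-t^{-\ell c})\tau_w^\ell x^p$. Dividing by $t^\ell-t^{-\ell}$ and exponentiating gives
\begin{equation}\label{eq:Ad}
 \Ad_{\Phi_P(x^w)}(x^p)=P^{[|c|]}(\tau_w)^{\sgn c}\,x^p .
\end{equation}

Choose a total order on the group $M$ in which $w>0$. The series over $\Frac R$ with well-ordered support form a skew field (the Mal'cev--Neumann construction), which contains $\mathcal F$ and $\Phi_P(x^w)$. If $P$ is a polynomial, \eqref{eq:Ad} shows that conjugation by $\Phi_P(x^w)$ restricts to an automorphism of $\mathcal F$, independent of the order. If all $v_i$ are positive, this skew field contains every series supported on a translate of $\Gamma$. Formal and rational identities can therefore be compared inside it.

For $a\in\ZZ$ and $y\in R$, the plethystic factor $\E(-t^ayx^w)$ is $\Phi_P(x^w)$ with
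\begin{equation}\label{eq:E}
 P(Y)=1+t^ayY\quad(a\text{ even}),\qquad P(Y)=(1-t^ayY)^{-1}\quad(a\text{ odd}).
\end{equation}
This is the convention of \cite{DM,YY}. Both series have nonnegative coefficients in $t$ and $y$, and in both cases the logarithm of the factor starts with $t^ayx^w/(t-t^{-1})$.

\subsection{Walls and scattering diagrams}

Let $\g=\prod_{w\in\Gamma^+}\g_w$ be a completed graded Lie algebra over $\QQ$ such that $[\g_w,\g_{w'}]=0$ whenever $\Lambda(w,w')=0$. Put $G=\exp\g$. If $J\subset\Gamma^+$ is closed under addition, $G_J$ is the subgroup with degrees in $J$.

A \emph{wall} $(\mathfrak d,\varphi)$ has a degree ray $\RR_{>0}w$, where $w\in\Gamma^+$ and $\Lambda(w,-)\ne0$. Its support $\mathfrak d$ is a closed rational polyhedral affine cone of codimension one parallel to $w^\perp$, and $\varphi\in G$ has its degrees on the ray. The wall is \emph{incoming} if $\mathfrak d+\RR_{\ge0}w=\mathfrak d$, and \emph{outgoing} otherwise. A \emph{scattering diagram} is a family of walls, only finitely many of which are nontrivial at each order. It is \emph{conical} if its supports are cones with apex $0$; then a wall is incoming exactly when $w\in\mathfrak d$.

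A path $\gamma$ crossing a wall transversally picks up $\varphi^{\sgn\Lambda(w,-\dot\gamma)}$, and later crossings multiply on the left. Two diagrams are \emph{equivalent}, written $\sim$, if they have the same path products. A diagram is \emph{consistent} if its path products depend only on the endpoints.

\begin{theorem}[{\cite{KS}; see \cite[Theorem~2.6]{Mandel}}]\label{thm:KS}
A finite family $\D_{\rm in}$ of walls supported on full linear hyperplanes extends to a consistent diagram $\Scat(\D_{\rm in})$ by adding outgoing walls. The result is unique up to equivalence and can be chosen conical.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.15]{DM}}]\label{thm:DM}
Let $\g_w=\QQ(t)x^w$ and $\D_{\rm in}=\{(v_i^\perp,\E(-x^{v_i}))\}_i$. The form $\Lambda$ may be degenerate. Then $\Scat(\D_{\rm in})$ is equivalent to a diagram consisting of $\D_{\rm in}$ and of walls each carrying one factor $\E(-t^ax^w)$, with $a\in\ZZ$ and $w\in\Gamma^+$.
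\end{theorem}

\subsection{Diagrams as group elements}

For the rest of this section assume that the covectors $\Lambda(v_i,-)$ are linearly independent, and consider conical diagrams. For $\xi\in M_\RR$, let $G^\xi_>$, $G^\xi_0$, $G^\xi_<$ be the subgroups whose degrees $w$ satisfy $\Lambda(w,\xi)>0$, $=0$, $<0$. Every $\p\in G$ factors uniquely as
\[
 \p=\p_>\,\pi_\xi(\p)\,\p_<,\qquad \p_>\in G^\xi_>,\quad \pi_\xi(\p)\in G^\xi_0,\quad \p_<\in G^\xi_<.
\]
The factors are found order by order from the Baker--Campbell--Hausdorff formula. In particular $\pi_\xi(G_J)\subset G_J$. For $w\in\Gamma^+$, let $\In_w(\p)$ be the degree-$w$ component of $\log\pi_w(\p)$; for other $w$ put $\In_w(\p)=0$. The same recursion gives
\begin{equation}\label{eq:tri}
 \In_w(\p)=(\log\p)_w+\bigl(\text{brackets of two or more components of }\log\p\bigr),
\end{equation}
where each bracket has total degree $w$. Hence the family $(\In_w(\p))_w$ determines $\p$ and can be prescribed freely.

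\begin{theorem}[{\cite{KS}; \cite[Theorems~1.17 and~1.21]{GHKK}}]\label{thm:group}
Let $\D$ be consistent, and let $\p$ be its path product from the region where all $\Lambda(v_i,-)$ are positive to the region where all are negative. The product of the wall elements through a general point $\xi$ is $\pi_\xi(\p)$, and these products determine $\D$ up to equivalence. The diagram $\Scat\{(v_i^\perp,\varphi_i)\}_i$, where $\varphi_i$ has degree ray $\RR_{>0}v_i$, corresponds to the element with $\sum_w\In_w(\p)=\sum_i\log\varphi_i$.
\end{theorem}

\subsection{Broken lines and theta functions}

For $0\ne w\in\sum_i\ZZ v_i$, define $|w|>0$ by $\Lambda(w,M)=|w|\ZZ$, and put
\[
 \hat x^w=x^w/(t^{|w|}-t^{-|w|}),\qquad \g_w=R\,\hat x^w .
\]
Then $\g_w$ consists of the $\eta\in(\Frac R)x^w$ with $[\eta,\mathcal T]\subset\mathcal T$. By the Jacobi identity these spaces form a graded Lie algebra. Its group contains every $\Phi_P(x^w)$ with $w\in\Gamma^+$, because $\ell$ divides $|\ell w|$.

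Let $\D=\Scat\{(v_i^\perp,\varphi_i)\}_i$ correspond to $\p$. Let $p\in M$, and let $Q$ lie on no rational hyperplane. A \emph{broken line} for $(p,Q)$ is a path $\gamma:(-\infty,0]\to M_\RR$ with finitely many linear pieces and $\gamma(0)=Q$. Each piece has a monomial label $cx^\nu$ and velocity $-\nu$, and the first label is $x^p$. A bend occurs at a general point $\xi\in w^\perp$, $w\in\Gamma^+$, and replaces $cx^\nu$ by a term of
\[
 \Ad_{\pi_\xi(\p)}^{\sgn\Lambda(w,\nu)}(cx^\nu)
\]
with a different exponent. The \emph{theta function} $\vartheta_{p,Q}$ is the sum of the final labels.

\begin{theorem}[{\cite{CPS}; \cite[Theorem~2.14]{Mandel}; \cite[Proposition~3.1]{DM}}]\label{thm:CPS}
Finitely many broken lines contribute to each exponent, and $\vartheta_{p,Q}\in x^p+\prod_{w\in\Gamma^+}Rx^{p+w}$. Conjugation by the path product from $Q$ to $Q'$ sends $\vartheta_{p,Q}$ to $\vartheta_{p,Q'}$.
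\end{theorem}

\section{Central lifting and cylinder projection}\label{sec:lift}

In this section we assume only that $\Lambda(v_i,-)\neq0$ for all $i$. Let $U$ have a basis $u_{ij}$, $1\le j\le r_i$, and extend $\Lambda$ to $M\oplus U$ with $U$ in the radical. Write $y_{ij}=x^{u_{ij}}$. For $\alpha=(\alpha_{ij})$ put $w(\alpha)=\sum\alpha_{ij}v_i$. The Lie algebra
\[
 \prod_{0\ne\alpha\ge0}\QQ(t)\,\mathbf y^\alpha x^{w(\alpha)}
\]
is graded by the lifted degree $\sum\alpha_{ij}(v_i+u_{ij})$ and also by $w(\alpha)$. The two gradings give the same order. The elements $\E(-y_{ij}x^{v_i})$, placed on $v_i^\perp\times U_\RR$ or on $v_i^\perp$, are the \emph{initial walls}. Let $\D^\dagger$ and $\Db$ be conical completions of them in $M_\RR\times U_\RR$ and in $M_\RR$, respectively. A \emph{positive factor} is an element $\E(-t^a\mathbf y^\alpha x^{w(\alpha)})$.

For a diagram $\mathfrak C$ in $M_\RR$, define $\mathfrak C\times U_\RR$ by multiplying each support by $U_\RR$ and splitting each wall element into its commuting parts on the lifted degree rays. A path and its projection to $M_\RR$ cross corresponding walls with the same signs. Thus this operation and its inverse, the cylinder projection, preserve truncations, path products, and consistency. They also preserve the distinction between incoming and outgoing walls. By Theorem~\ref{thm:KS},
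\begin{equation}\label{eq:pull}
 \D^\dagger\sim\Db\times U_\RR .
\end{equation}

\begin{lemma}[Local multiplicities]\label{lem:mult}
Fix an order $N$, a general point $\xi\in M_\RR$, and a degree ray. To order $N$, the product of the wall elements through $\xi$ with this ray depends only on the equivalence class of a conical diagram. If it is a product of positive factors, it determines the multiplicity of each factor of order at most $N$.
\end{lemma}

\begin{proof}
The wall elements through $\xi$ commute, since their covectors are proportional. Up to sign, the logarithm of the product in question is therefore the part on the given ray of the logarithm of a short crossing at $\xi$. The leading terms of distinct positive factors are linearly independent over $\QQ$, so the multiplicities are recovered by induction on the order.
\end{proof}

\begin{theorem}[Positive cylinder projection]\label{thm:cyl}
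There is a conical diagram $\D^*$ in $M_\RR$, consisting of the initial walls and of outgoing walls that each carry one positive factor, such that
\[
 \D^*\sim\Db,\qquad \D^*\times U_\RR\sim\D^\dagger.
\]
The multiplicity of each positive factor at a general point is independent of the choice of $\D^*$.
\end{theorem}

\begin{proof}
Let $\D_+$ be the representative of $\D^\dagger$ given by Theorem~\ref{thm:DM}. It has countably many walls, each defined by finitely many affine inequalities $\lambda\ge0$. Choose $u\in U_\RR$ such that $\lambda(u)\ne0$ for each of these $\lambda$ that does not vanish identically on $U_\RR$.

Discard the walls that miss $u$. Replace each remaining support by its tangent cone at $u$; that is, keep only the inequalities with $\lambda(u)=0$. These $\lambda$ vanish on $U_\RR$, so the new support has the form $\mathfrak d^*\times U_\RR$ with $\mathfrak d^*$ a rational cone. Keep the wall elements. The result is $\D^*\times U_\RR$ for a conical diagram $\D^*$ that contains the initial walls.

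At each order, $\D^*\times U_\RR$ coincides with $\D_+$ near $u$. By \eqref{eq:pull}, the diagrams $\D^*$ and $\Db$ therefore have the same path products near $0$ at that order. Both are conical, so they are equivalent. Then \eqref{eq:pull} gives the second equivalence.

Suppose that a non-initial wall of $\D^*$ contains the degree $w=w(\alpha)$ of its factor. To order $\ord w$, the outgoing walls of $\Db$ with ray $\RR_{>0}w$ are finitely many closed cones that miss $w$. Hence they miss a general point $\xi$ of our wall close to $w$. At $\xi$ and on this ray, $\Db$ has only the initial factors, while $\D^*$ has at least one more. This contradicts Lemma~\ref{lem:mult}. The same lemma gives the last assertion.
\end{proof}

Substituting any values $q_{ij}$ for the $y_{ij}$ preserves consistency. It turns $\D^*$ into a completion of the walls $(v_i^\perp,\Phi_{P_i}(x^{v_i}))$ with $P_i=\prod_j(1+q_{ij}Y)$.

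\section{Seed scattering diagrams}\label{sec:seed}

A \emph{seed} $S$ is a basis $f_1,\dots,f_m$ of $M$, with dual basis $e_1,\dots,e_m$, together with vectors $v_1,\dots,v_n\in M$ such that $\Lambda(v_i,-)=e_i$. Writing $v_i=\sum_jb_{ji}f_j$, this is the condition $\widetilde B^T\Lambda=[I_n\mid0]$. For $i,k\le n$ we have $b_{ki}=\Lambda(v_k,v_i)=-b_{ik}$. A subscript $S$ records the seed when necessary. Put
\[
 C_S=\{\xi\in M_\RR:\langle e_i,\xi\rangle\ge0\text{ for }i\le n\}.
\]

Given polynomials $P_i\in1+YR[Y]$, write $\Phi_i=\Phi_{P_i}$ and
\[
 \D_S=\Scat\{(e_i^\perp,\Phi_i(x^{v_i}))\}_{i\le n},
\]
for the Lie algebra with $\g_w=R\hat x^w$. Let $\p_S\in G_S$ be the corresponding group element. Write $\vartheta^S_p$ for the theta function with endpoint in the interior of $C_S$, which no wall meets. By Theorem~\ref{thm:group}, these objects commute with \emph{base change}: a $\QQ[t^{\pm1}]$-algebra map $R\to R'$ that sends each $P_i$ to $P_i'$ sends $\p_S$, the elements $\pi_\xi(\p_S)$, and the theta functions to their counterparts over $R'$.

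\begin{lemma}[Initial hyperplanes]\label{lem:init}
Fix $k\le n$ and let $J=\Gamma_S\setminus\ZZ v_k$. Then $\p_S\equiv\Phi_k(x^{v_k})$ modulo the normal subgroup $G_J$, and $\pi_\xi(\p_S)=\Phi_k(x^{v_k})$ for general $\xi\in e_k^\perp$.
\end{lemma}

\begin{proof}
The brackets in \eqref{eq:tri} vanish for $w=\ell v_k$, which gives the congruence. For general $\xi\in e_k^\perp$, the factors $\p_>$ and $\p_<$ of $\p_S$ lie in $G_J$, and $\pi_\xi(\p_S)$ has only degrees $\ell v_k$.
\end{proof}

\begin{theorem}[Root positivity]\label{thm:pos}
Suppose that $P_i=\prod_j(1+q_{ij}Y)$ over a domain containing $R$. Over that domain, $\D_S$ is represented by the diagram $\D_S^+$ obtained from $\D^*$ by $y_{ij}\mapsto q_{ij}$. Its only walls in $e_k^\perp$ are the initial ones. Every coefficient of every $\vartheta^S_{p,Q}$ lies in $\ZZ_{\ge0}[t^{\pm1},q_{ij}]$.
\end{theorem}

\begin{proof}
By base change we may take $R=\QQ[t^{\pm1}][y_{ij}]$ and $q_{ij}=y_{ij}$. Theorem~\ref{thm:cyl} gives the first assertion, and Lemmas~\ref{lem:mult} and~\ref{lem:init} give the second. At a bend, each positive factor acts through \eqref{eq:Ad} with exponent $(\sgn c)^2=1$. By \eqref{eq:E}, all labels of broken lines have nonnegative coefficients.
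\end{proof}

\begin{theorem}[Classical specialization]\label{thm:classical}
Let $R=\Rz$. Setting $t=1$ in the adjoint actions sends $\D_S$ to the classical generalized cluster scattering diagram. At each general point $\xi$ of a wall of $\D_S^+$, the element $\pi_\xi(\p_S)$ is nontrivial, and its term of lowest order survives at $t=1$.
\end{theorem}

\begin{proof}
At $t=1$ the derivation $[\hat x^w,-]$ becomes $x^p\mapsto\Lambda(w,p)x^{p+w}/|w|$. This defines a graded Lie homomorphism to the classical Lie algebra. By \eqref{eq:Ad}, the initial walls act by $x^p\mapsto x^pP_i(x^{v_i})^{\langle e_i,p\rangle}$. The image of $\D_S$ is thus a consistent completion of these walls by outgoing walls, which is the definition of the classical diagram.

Let $w$ be the least degree of a factor of $\D^*$ through $\xi$, and let $N\ge1$ factors have this degree. Then $\log\pi_\xi(\p_S)=\kappa\hat x^w+\cdots$ with $\kappa\in\Rz$. The substitutions $z_{i,s}\mapsto\binom{r_i}{s}$ and $y_{ij}\mapsto1$ both give $P_i=(1+Y)^{r_i}$. By base change, the value of $\kappa$ at $z_{i,s}=\binom{r_i}{s}$ and $t=1$ can be computed from $\D^*$, and it equals $|w|N$. Hence $\kappa|_{t=1}\ne0$.
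\end{proof}

\section{Mutation of generalized quantum scattering diagrams}\label{sec:mut}

From now on $R$ is any domain containing $\QQ[t^{\pm1}]$, and each $P_i=\sum_sz_{i,s}Y^s\in1+YR[Y]$ is \emph{reciprocal}: $Y^{r_i}P_i(Y^{-1})=P_i(Y)$.

\subsection{Seeds and the exceptional wall}

Fix $k\le n$ and put $r=r_k$ and $[b]_+=\max(b,0)$. For a sign $\eps$, the seed $\mu_k^\eps S$ has $f_i'=f_i$ for $i\ne k$, and
\begin{equation}\label{eq:mu}
 f_k'=-f_k+r\sum_j[-\eps b_{jk}]_+f_j,\qquad
 v_k'=-v_k,\qquad v_i'=v_i+r[\eps b_{ki}]_+v_k\quad(i\ne k).
\end{equation}
Its dual basis is $e_k'=-e_k$ and $e_i'=e_i+r[-\eps b_{ik}]_+e_k$, so it is again a seed. In the new basis, $\widetilde B$ and $\Lambda$ undergo the generalized matrix mutation of \cite{FPY}. The mutation $\mu_k$ of \cite{YY} is $\mu_k^+$.

The shear $A(p)=p+r\Lambda(v_k,p)v_k$ is an isometry of $M$. Using $[b]_+-[-b]_+=b$ in \eqref{eq:mu}, we find
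\begin{equation}\label{eq:signs}
 \mu_k^+S=A(\mu_k^-S),\qquad \mu_k^+\mu_k^+S=A(S).
\end{equation}
Put $S'=\mu_k^+S$ and $H_\pm=\{\pm e_k\ge0\}$. Let $T_+=A$ and $T_-=\mathrm{id}$, and let $T=T_k$ be the homeomorphism of $M_\RR$ that equals $T_\pm$ on $H_\pm$. It preserves each half-space, and $Tv_i=v_i'$ for $i\neq k$.

Write $W_{i,w}$ for the automorphism $\Ad_{\Phi_i(x^w)}$ of $\mathcal F$. Abbreviate
\[
 \Phi=\Phi_k(x^{v_k}),\quad \Phi'=\Phi_k(x^{-v_k}),\quad W=W_{k,v_k},\quad W'=W_{k,-v_k},\quad\tau=\tau_{v_k}.
\]
Reciprocity gives $P_k^{[d]}(\tau^{-1})=\tau^{-rd}P_k^{[d]}(\tau)$. Also $Ax^p=\tau^{rc}x^p$, where $c=\langle e_k,p\rangle$. Hence \eqref{eq:Ad} gives
\begin{equation}\label{eq:WW}
 WW'=W'W=A .
\end{equation}

\subsection{The support bound}

For $w=\sum_ia_iv_i$ put
\[
 \deg w=\sum_{i\ne k}a_i,\qquad d_\pm(w)=r\sum_{i\ne k}a_i[\mp b_{ki}]_+ .
\]
Then
\begin{equation}\label{eq:d}
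 d_-(w)-d_+(w)=r\langle e_k,w\rangle,\qquad
 T_\pm w=\sum_{i\ne k}a_iv_i'+\bigl(d_\pm(w)-a_k\bigr)v_k'.
\end{equation}
Recall that $J=\{w\in\Gamma_S:\deg w>0\}$, and define
\[
 J_\pm=\{w\in J:a_k\le d_\pm(w)\}.
\]
These sets are closed under addition, and $T_\pm J_\pm\subset\Gamma_{S'}$ by \eqref{eq:d}. We call a coset of $\ZZ v_k$ a \emph{string}. The functions $\deg$, $d_\pm$, and $e_k$ are constant on strings, and the operators $A$, $W$, $W'$ act on each string separately.

\begin{lemma}[Removing the exceptional wall]\label{lem:remove}
Suppose that $\p=\Phi\q_+=\q_-\Phi$ with $\q_\pm\in G_J$. Then
\[
 \pi_\xi(\p)=\pi_\xi(\q_\pm)\quad(\xi\in H_\pm\setminus e_k^\perp),\qquad
 \In_w(\p)=\In_w(\q_\pm)\quad(w\in J\cap H_\pm).
\]
\end{lemma}

\begin{proof}
If $\langle e_k,\xi\rangle>0$, then $\Phi\in G_>^\xi$ and it is absorbed in the left factor of $\q_+$. If $\langle e_k,\xi\rangle<0$, it is absorbed in the right factor of $\q_-$. This proves everything except the case $w\in e_k^\perp$. There $\Phi\in G_0^w$ normalizes $G_>^w$ and $G_<^w$, so
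\[
 \pi_w(\p)=\Phi\,\pi_w(\q_+)=\pi_w(\q_-)\,\Phi .
\]
Brackets of total degree $w$ vanish in the Lie algebra of $G_0^w$, since $\Lambda(w',w-w')=\Lambda(w',w)=0$. The degree-$w$ component of the logarithm is therefore additive on $G_0^w$, and it is zero for $\Phi$.
\end{proof}

By Lemma~\ref{lem:init} we can write $\p_S=\Phi\q_+=\q_-\Phi$ with $\q_\pm\in G_J$. The next lemma is the main step.

\begin{lemma}[Support bound]\label{lem:support}
We have $\q_+\in G_{J_+}$ and $\q_-\in G_{J_-}$.
\end{lemma}

\begin{proof}
We prove the two statements together, one string at a time, by induction on $\deg$. Let $E$ be a string meeting $J$, and choose a sign $\sigma$ with $E\subset H_\sigma$.

Let $w\in E\cap J$ lie outside $J_\sigma$. Then $a_k>0$ and $\deg w>0$, so $w$ is not a multiple of any $v_i$. Thus $\In_w(\q_\sigma)=\In_w(\p_S)=0$. Now apply \eqref{eq:tri} to $\q_\sigma$. All components of $\log\q_\sigma$ have positive $\deg$, so the entries of each bracket have smaller $\deg$ than $w$. By induction their degrees lie in $J_\sigma$, and they cannot add up to $w$. Hence $(\log\q_\sigma)_w=0$. The part of $\log\q_\sigma$ on $E$ is therefore supported on $0\le a_k\le d_\sigma$.

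Next, $\log\q_{-\sigma}=\Ad_\Phi^\sigma(\log\q_\sigma)$. Let $c$ be the value of $e_k$ on $E$. By \eqref{eq:Ad} and the choice of $\sigma$, the operator $\Ad_\Phi^\sigma$ acts on $E$ as the \emph{polynomial} $P_k^{[|c|]}(\tau)$. Its degree is $r|c|=d_{-\sigma}-d_\sigma$. So the part of $\log\q_{-\sigma}$ on $E$ is supported on $0\le a_k\le d_{-\sigma}$.
\end{proof}

\begin{theorem}[Mutation]\label{thm:mut}
We have $\p_{S'}=\Phi'\q_-=A(\q_+)\Phi'$. Consequently
\begin{equation}\label{eq:local}
 \pi_{T\xi}(\p_{S'})=T_\pm\bigl(\pi_\xi(\p_S)\bigr)\qquad(\xi\in H_\pm\setminus e_k^\perp),
\end{equation}
while at general points of $e_k^\perp$ the wall element $\Phi$ is replaced by $\Phi'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:support}, both $\q_-$ and $A(\q_+)$ belong to $G_{S'}$, and their logarithms are finite on every string. String by string, \eqref{eq:WW} gives
\[
 W'\log\q_-=W'W\log\q_+=A\log\q_+ .
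\]
Thus $\p':=\Phi'\q_-=A(\q_+)\Phi'$ in $G_{S'}$.

Apply Lemma~\ref{lem:remove} to $\p_S$, and then to $\p'$ and the seed $S'$, for which the two half-spaces are interchanged. For $\xi\in H_\pm\setminus e_k^\perp$ we obtain
\[
 \pi_{T\xi}(\p')=\pi_{T_\pm\xi}(T_\pm\q_\pm)=T_\pm\pi_\xi(\q_\pm)=T_\pm\pi_\xi(\p_S).
\]
In the same way, $\In_{Tw}(\p')=T_\pm\In_w(\p_S)$ for all $w\in H_\pm\cap\sum_i\ZZ v_i$ with $\deg w>0$. The map $T$ permutes these vectors and sends $\ell v_i$ to $\ell v_i'$. In the remaining degrees $\ell v_k'$, the element $\p'$ agrees with $\Phi'$. Therefore $\sum_w\In_w(\p')=\sum_i\log\Phi_i(x^{v_i'})$, and $\p'=\p_{S'}$. The last assertion is Lemma~\ref{lem:init}.
\end{proof}

Define $T_k(\D_S^+)$ wall by wall. Replace the initial walls in $e_k^\perp$ by $(e_k^\perp,\Phi')$. Cut every other wall along $e_k^\perp$, and apply $T_\pm$ to the support and element of each codimension-one piece in $H_\pm$.

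\begin{corollary}\label{cor:mut}
The family $T_k(\D_S^+)$ is a scattering diagram for $S'$, and $T_k(\D_S^+)\sim\D_{S'}$.
\end{corollary}

\begin{proof}
The supports and degrees of $\D_S^+$ do not depend on the coefficients. To study them we may take $R=\Rz$. Let $\xi$ be a general point of a piece in $H_\pm$. Then $\xi\notin e_k^\perp$ by Theorem~\ref{thm:pos}, and $\pi_\xi(\q_\pm)=\pi_\xi(\p_S)\neq1$ by Theorem~\ref{thm:classical}. So the degree ray of the piece meets $J_\pm$, and all its degrees lie in $J_\pm$. The transformed degrees thus lie in $\Gamma_{S'}$. Since $\deg w\le\ord_{S'}(T_\pm w)$ and $J_\pm$ has finitely many elements of each $\deg$, the transformed family is finite at each order. By Theorem~\ref{thm:mut}, it has the same products at general points as $\D_{S'}$.
\end{proof}

\subsection{Broken lines}

\begin{proposition}\label{prop:broken}
If $Q\in H_\pm$, then $\vartheta^{S'}_{Tp,TQ}=T_\pm\vartheta^S_{p,Q}$.
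\end{proposition}

\begin{proof}
Subdivide a broken line at its crossings of $e_k^\perp$, and apply $T_\pm$ to the pieces in $H_\pm$ and to their labels. The new path starts with label $x^{Tp}$. By \eqref{eq:local}, the bending rules correspond away from $e_k^\perp$.

Suppose that a piece labelled $x^\nu$ reaches $e_k^\perp$ from $H_+$. Counting the unbent continuation, its possible successors are the terms of $Wx^\nu$. Those of its image are the terms of $W'^{-1}Ax^\nu=Wx^\nu$. If it arrives from $H_-$, its successors are the terms of $W^{-1}x^\nu$, and those of its image are the terms of $W'x^\nu=AW^{-1}x^\nu$. In both cases the successors correspond, so we have a bijection of broken lines.
\end{proof}

\section{Quantum generalized cluster algebras from scattering diagrams}\label{sec:alg}

\subsection{The scattering atlas}

Let $u=(i_1,\dots,i_s)$ be a word in $1,\dots,n$. Put $S_0=S$, $S_j=\mu_{i_j}^+S_{j-1}$, and $S_u=S_s$. Let $W_{(j)}$ and $T_{(j)}$ be the maps $W$ and $T$ for the seed $S_{j-1}$ and the index $i_j$. For $\mathbf a\in\ZZ^m$ define
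\[
 \iota_u=W_{(1)}^{-1}\cdots W_{(s)}^{-1},\qquad
 \mathscr T_u=T_{(s)}\cdots T_{(1)},\qquad
 X_u(\mathbf a)=\iota_u\bigl(x^{\sum_la_lf_{l;S_u}}\bigr).
\]
The cluster variables are $X_{i;u}=X_u(\mathbf e_i)$, where $\mathbf e_i$ is a coordinate vector. The \emph{normalized cluster monomials} are the $X_u(\mathbf a)$ with $a_1,\dots,a_n\ge0$. The algebra $\mathcal A_q^{\rm sc}(S)\subset\mathcal F$ is generated over $R$ by the cluster variables and the inverses of the frozen ones. This is the atlas of \cite{YY}, written in the fixed lattice $M$.

By \eqref{eq:Ad}, the map $W^{-1}$ fixes $x^{f_i}$ for $i\ne k$ and sends $x^{f_k'}$ to $P_k(\tau)x^{f_k'}$. Hence $X_{i;uk}=X_{i;u}$ for $i\ne k$, and
\begin{equation}\label{eq:exchange}
 X_{k;uk}=\sum_{s=0}^{r_k}z_{k,s}\,X_u\bigl(-\mathbf e_k+s[\mathbf b_{k;u}]_++(r_k-s)[-\mathbf b_{k;u}]_+\bigr),
\end{equation}
where $\mathbf b_{k;u}$ is the $k$-th column of the exchange matrix of $S_u$.

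All our constructions commute with isometries. Since $W^{-1}W'^{-1}=A^{-1}$ and $\mu_k^+\mu_k^+S=A(S)$, deleting a subword $kk$ does not change $X_u(\mathbf a)$. So $X_u(\mathbf a)$ depends only on a vertex of the $n$-regular tree. Choosing a word that passes through another vertex $v$ shows that $\iota_v^{-1}X_u(\mathbf a)$ is a cluster monomial for the initial seed $S_v$ whenever $X_u(\mathbf a)$ is one for $S$.

\subsection{Cluster theta functions}

\begin{lemma}\label{lem:straight}
If $p\in C_S\cap M$, then $\vartheta^S_p=x^p$.
\end{lemma}

\begin{proof}
Along a broken line $\gamma$ with current exponent $\nu\in p+\Gamma_S$, consider $\Lambda(\nu-p,\gamma)$. It vanishes on the first piece. It is continuous, because at a bend $\nu$ changes by a vector whose hyperplane contains the bending point. Its derivative is $-\Lambda(\nu-p,p)\le0$. Hence $\Lambda(\nu-p,Q)\le0$ at the endpoint. As $Q$ is interior to $C_S$, this forces $\nu=p$, and there is no bend.
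\end{proof}

The cone $C_{S'}$ lies in $H_-$ and meets $e_k^\perp$ in the same facet as $C_S$. By \eqref{eq:local}, the wall elements of $\D_S$ are trivial in its interior.

\begin{lemma}[Finiteness]\label{lem:step}
If $\vartheta^{S'}_{Tp}$ is a Laurent polynomial, then so is $\vartheta^S_p$, and $\vartheta^S_p=W^{-1}\vartheta^{S'}_{Tp}$ in $\mathcal F$.
\end{lemma}

\begin{proof}
Choose endpoints $Q\in C_S$ and $Q'\in C_{S'}$, and join them across the common facet. Theorem~\ref{thm:CPS}, Lemma~\ref{lem:init}, and Proposition~\ref{prop:broken} give
\[
 \vartheta^S_p=\Ad_\Phi^{-1}\vartheta^S_{p,Q'}=\Ad_\Phi^{-1}\vartheta^{S'}_{Tp}.
\]
So the support of $\vartheta_p^S$ meets only finitely many strings. On each string it is bounded in the direction $-v_k$, because it lies in $p+\Gamma_S$. It is also bounded in the direction $v_k$, because $A\vartheta^S_p=\vartheta^{S'}_{Tp,AQ}$ is supported in $Tp+\Gamma_{S'}$ and $v_k'=-v_k$. Hence it is finite.
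\end{proof}

\begin{theorem}[Theta functions, Laurent phenomenon, and positivity]\label{thm:theta}
Let $X_u(\mathbf a)$ be a normalized cluster monomial, and put $p=\mathscr T_u^{-1}(\sum_la_lf_{l;S_u})$. Then $X_u(\mathbf a)=\vartheta^S_p$. For every $v$, the expansion $\iota_v^{-1}X_u(\mathbf a)$ belongs to $\mathcal T$. After the $P_i$ are split, its coefficients lie in $\ZZ_{\ge0}[t^{\pm1},q_{ij}]$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:straight} gives $\vartheta^{S_u}_{\mathscr T_up}=x^{\mathscr T_up}$. Applying Lemma~\ref{lem:step} along the word, from its end to its beginning, shows that $\vartheta_p^S=X_u(\mathbf a)$ and that this element lies in $\mathcal T$. The same holds with initial seed $S_v$. Positivity follows from Theorem~\ref{thm:pos}.
\end{proof}

\subsection{The cluster fan}

Remove from $M_\RR$ the closure of the set of general $\xi$ with $\pi_\xi(\p_S)\ne1$. The closures of the remaining components are the \emph{chambers} of $\D_S$. By Lemma~\ref{lem:init}, the cone $C_S$ is a chamber, and every chamber lies on one side of each $e_k^\perp$. By Theorem~\ref{thm:mut}, the map $T$ is a bijection from the chambers of $\D_S$ to those of $\D_{S'}$, and it is linear on each. Hence $\mathscr T_u^{-1}$ agrees on $C_{S_u}$ with an isometry $\psi_u$ of $M$. Put
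\[
 \Sigma_u=\psi_u(S_u),\qquad g_{i;u}=\psi_u(f_{i;S_u}),\qquad c_{i;u}=\psi_u(v_{i;S_u}).
\]
The seed $\Sigma_u$ has the same exchange matrix $(b_{ji;u})$ as $S_u$, and $C_u:=C_{\Sigma_u}$ is a chamber of $\D_S$. Theorem~\ref{thm:theta} reads $X_u(\mathbf a)=\vartheta^S_{\sum_la_lg_{l;u}}$.

We recall the definitions of \cite[Section~2]{FPY}, identifying $\ZZ^m$ with $M$ through the $f_j$. The $c$-vectors $\mathbf c_i\in\ZZ^n$ and the extended $g$-vectors $\widetilde{\mathbf g}_i\in\ZZ^m$ start as coordinate vectors. Under mutation at $k$, the $\widetilde{\mathbf g}_i$ with $i\ne k$ are unchanged, $\mathbf c_k'=-\mathbf c_k$, and
\begin{equation}\label{eq:cg}
\begin{aligned}
 \mathbf c_i'&=\mathbf c_i+r_k\bigl([\eps b_{ki;u}]_+\mathbf c_k+b_{ki;u}[-\eps\mathbf c_k]_+\bigr)\qquad(i\neq k),\\
 \widetilde{\mathbf g}_k'&=-\widetilde{\mathbf g}_k+r_k\Bigl(\sum_{j\le m}[-\eps b_{jk;u}]_+\widetilde{\mathbf g}_j-\widetilde B[-\eps\mathbf c_k]_+\Bigr).
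\end{aligned}
\end{equation}
Here $\widetilde B$ is the initial matrix, and the result does not depend on the sign $\eps$.

\begin{proposition}[Reachable chambers]\label{prop:fan}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $u$ and $i\le n$ there is a sign $\eps$ with $\eps c_{i;u}\in\Gamma_S^+$. We have $\Sigma_{ui}=\mu_i^\eps\Sigma_u$, and the common facet of $C_u$ and $C_{ui}$ carries $\Phi_i(x^{\eps c_{i;u}})$.
\item The $g_{i;u}$ are the extended $g$-vectors, and the $c$-vectors are the coordinates of the $c_{i;u}$ in the basis $v_1,\dots,v_n$.
\item With $L_F=\sum_{j>n}\RR f_j$, we have $C_u=\sum_{i\le n}\RR_{\ge0}g_{i;u}+L_F$. These cones and their faces form a fan, which is simplicial and unimodular modulo $L_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Call a pair of seeds $(\Sigma,\mu_i^\eps\Sigma)$ an \emph{$i$-edge} of a diagram if both positive cones are chambers and their common facet carries $\Phi_i(x^{\eps v_{i;\Sigma}})$. The pair $(S_u,S_{ui})$ is an $i$-edge of $\D_{S_u}$, and $T_i$ is the identity on $C_{S_{ui}}$. It therefore suffices to show that $T^{-1}$ sends $i$-edges of $\D_{S'}$ to $i$-edges of $\D_S$, when each seed is moved by the linear branch valid on its cone. The assertion about the sign then follows, since wall elements of $\D_S$ lie in $G_S$.

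If the two cones lie on the same side of $e_k^\perp$, use \eqref{eq:local}. Otherwise the facet lies in $e_k^\perp$, and $\Phi_i(x^{\eps v_{i;\Sigma}})=\Phi_k(x^{-v_k})$. The two vectors are primitive, so $\eps v_{i;\Sigma}=-v_k$ and $P_i=P_k$. In particular $r_i=r_k$, and the shear attached to $\Sigma$ and $i$ is $A$. If $\eps=+$, then $C_\Sigma\subset H_-$, and by \eqref{eq:signs} the new pair is
\[
 (\Sigma,A^{-1}\mu_i^+\Sigma)=(\Sigma,\mu_i^-\Sigma).
\]
If $\eps=-$, then $C_\Sigma\subset H_+$, and the new pair is
\[
 (A^{-1}\Sigma,\mu_i^-\Sigma)=(A^{-1}\Sigma,\mu_i^+A^{-1}\Sigma).
\]
In both cases the facet now carries $\Phi_k(x^{v_k})=\Phi_i(x^{-\eps v_{i;\Sigma}})$, as required.

(ii) Induct on the length of the word, and use in \eqref{eq:cg} the sign given by (i). Then $[-\eps\mathbf c_k]_+=0$, and \eqref{eq:cg} becomes \eqref{eq:mu} for $\Sigma_u$.

(iii) By (i), we have $g_{j;u}=f_j$ for $j>n$. The $g_{i;u}$ form a basis of $M$, which gives the description of $C_u$. It remains to show that $C_u\cap C_v$ is a face of $C_u$. Apply $\mathscr T_v$, which is linear on $C_u$. It sends $C_v$ to $C_{S_v}$, and it sends $C_u$ to a chamber $C$ of $\D_{S_v}$. Each $e_{i;S_v}$, $i\le n$, has a constant weak sign on $C$. So $C\cap C_{S_v}$ is the face of $C$ cut out by those $e_{i;S_v}$ that are nonpositive on $C$.
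\end{proof}

\section{Fock--Goncharov decomposition, separation, and evaluation}\label{sec:sep}

For $\alpha\in\ZZ_{\ge0}^n$, write $\widehat Y^\alpha=x^{\sum_i\alpha_iv_i}$. These monomials are linearly independent, and their $R$-span is the quantum polynomial ring in $\widehat Y$. Fix $u=(i_1,\dots,i_s)$, with initial subwords $u_0,\dots,u_s$. Put $c_j=c_{i_j;u_{j-1}}$, let $\eps_j$ be its sign, and set
\[
 V_j=W_{i_j,\eps_jc_j}^{-\eps_j},\qquad \Theta_j=V_1\cdots V_j .
\]
By \eqref{eq:Ad}, the $V_j$ are the Fock--Goncharov factors of \cite[Section~3]{FPY}.

\begin{theorem}[Wall crossing and separation]\label{thm:sep}
We have $\iota_u=\Theta_s\psi_u$, and $\Theta_s$ is the wall-crossing automorphism from $C_u$ to $C_S$. For $g=g_{i;u}$ there is a unique quantum polynomial $F_{i;u}$ over $R$ with $X_{i;u}=x^gF_{i;u}(\widehat Y)$. It has constant term $1$, and
\begin{equation}\label{eq:F}
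 F_{i;u}(\widehat Y)=x^{-g}\,\Theta_s(x^g)=\prod_{j=1}^s\Theta_{j-1}\bigl(x^{-g}V_j(x^g)\bigr),
\end{equation}
with $j$ increasing from left to right.
\end{theorem}

\begin{proof}
Assume that $\iota_{u_{j-1}}=\Theta_{j-1}\psi_{u_{j-1}}$. Then
\[
 \iota_{u_j}=\Theta_{j-1}\,\psi_{u_{j-1}}W_{(j)}^{-1}=\Theta_{j-1}\,W_{i_j,c_j}^{-1}\,\psi_{u_{j-1}}.
\]
Let $A$ be the shear attached to $\Sigma_{u_{j-1}}$ and $i_j$. By Proposition~\ref{prop:fan}(i) and \eqref{eq:signs}, we have $\psi_{u_j}=\psi_{u_{j-1}}$ if $\eps_j=+$, and $\psi_{u_j}=A^{-1}\psi_{u_{j-1}}$ if $\eps_j=-$. In the second case $W_{i_j,c_j}^{-1}=W_{i_j,-c_j}A^{-1}$ by \eqref{eq:WW}. In both cases $\iota_{u_j}=\Theta_j\psi_{u_j}$.

Since $\Lambda(c_j,-)$ is nonnegative on $C_{u_{j-1}}$, the crossing from $C_{u_j}$ to $C_{u_{j-1}}$ has sign $-\eps_j$. By Proposition~\ref{prop:fan}(i), it acts by $V_j$. This proves the wall-crossing assertion.

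Finally, $X_{i;u}=\vartheta^S_g$ is a Laurent polynomial supported in $g+\Gamma_S$, and its coefficient at $x^g$ is $1$. So $x^{-g}X_{i;u}$ is a polynomial in $\widehat Y$ with constant term $1$. We have $X_{i;u}=\Theta_s(x^g)$ by the first assertion, and the product in \eqref{eq:F} telescopes.
\end{proof}

\begin{corollary}[Prescribed coefficients]\label{cor:eval}
Let $h_{i,s}\in\ZZ[t^{\pm1}]$ satisfy $h_{i,0}=h_{i,r_i}=1$ and $h_{i,s}=h_{i,r_i-s}$. Define $\sigma_h:\Rz\to\QQ[t^{\pm1}]$ by $z_{i,s}\mapsto h_{i,s}$. Then $\sigma_h$ maps $\mathcal A_q^{\rm sc}(S)$ onto the generalized quantum cluster algebra of \cite{BCDX18} over $\QQ[t^{\pm1}]$, with frozen variables inverted. It preserves cluster variables, theta functions, extended $g$-vectors, and the reachable fan. The $F$-element of \cite{FPY} equals the polynomial $\sigma_h(F_{i;u})$, and
\[
 X^{(h)}_{i;u}=x^{g_{i;u}}\,\sigma_h(F_{i;u})(\widehat Y).
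\]
No condition on $h_{i,s}(1)$ is needed.
\end{corollary}

\begin{proof}
Everything from Section~\ref{sec:mut} onward applies both to $\Rz$ and to $\QQ[t^{\pm1}]$ with $P_i=\sum_sh_{i,s}Y^s$. Over the second ring, \eqref{eq:exchange} is the exchange rule of \cite{BCDX18}, in the form given in \cite[Section~2.3]{FPY} with $t=q^{1/2}$. So the variables $X^{(h)}_{i;u}$ defined over this ring generate their algebra.

The maps $\mathscr T_u$ do not involve the coefficients. Thus the vectors $g_{i;u}$ and the cones $C_u$ are the same over both rings. Over both rings the cluster variable is $\vartheta^S_{g_{i;u}}$, so base change gives $\sigma_h(X_{i;u})=X^{(h)}_{i;u}$. This proves the statement about the algebra and the separation formula. By uniqueness, $\sigma_h(F_{i;u})$ is the polynomial of Theorem~\ref{thm:sep} over $\QQ[t^{\pm1}]$. The $F$-element is defined in \cite[Lemma~3.8 and Definition~3.9]{FPY} as the ordered product on the right of \eqref{eq:F}, so it equals this polynomial.
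\end{proof}

\begin{example}
Let $n=2$, $(r_1,r_2)=(2,1)$, $\Lambda(v_1,v_2)=1$, and $P_1=1+hY+Y^2$. Take $k=1$. Then $J\subset H_+$, $d_+=0$, and $d_-=2a_2$. Lemmas~\ref{lem:remove} and~\ref{lem:support} give $\q_+=\Phi_2(x^{v_2})$. The element $\q_-=\Phi\q_+\Phi^{-1}$ has its degrees in $0\le a_1\le2a_2$, the cone spanned by $v_2$ and $v_2'=v_2+2v_1$. Theorem~\ref{thm:mut} sends
\[
 \p_S=\Phi_1(x^{v_1})\Phi_2(x^{v_2})\qquad\text{to}\qquad
 \p_{S'}=\Phi_2(x^{v_2+2v_1})\Phi_1(x^{-v_1}).
\]
The new cluster variable has $F=1+ht^{-1}\widehat Y_1+t^{-2}\widehat Y_1^2$. The value of $h$ plays no role in the argument.
\end{example}

\appendix
\section{Proof dependencies}\label{app}

The quoted results on scattering diagrams are Theorems~\ref{thm:KS}, \ref{thm:DM}, \ref{thm:group}, and~\ref{thm:CPS}. No result of \cite{YY} is used. From \cite{BCDX18,FPY} we take only the definitions of the objects that are compared with ours, including the recursion \eqref{eq:cg} and the product formula for the $F$-element.

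The Davison--Mandel theorem enters only through Theorem~\ref{thm:cyl}. It is needed for Theorems~\ref{thm:pos} and~\ref{thm:classical}, for Corollary~\ref{cor:mut} on the positive representative, and for the last sentence of Theorem~\ref{thm:theta}. Theorem~\ref{thm:mut}, the Laurent phenomenon, the fan, and Section~\ref{sec:sep} do not depend on it. Reciprocity enters Sections~\ref{sec:mut}--\ref{sec:sep} through \eqref{eq:WW}. As in \cite{YY}, positivity refers to the roots $q_{ij}$ and not to the coefficients $z_{i,s}$.

\end{document}
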